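\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A minimum principle approach to stochastic monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criterion of Kraaij and Schauer says that a semigroup with generator $A$
preserves the closure of the cone $\{\Phi f\ge 0\}$ if $\Phi A=(B+C)\Phi$ on a
suitable domain, where $B$ has positive resolvents and $C$ is positive. We give
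a one-page proof whose only tool from functional analysis is the separation of
a point from a closed convex cone.

The printed statement of the criterion omits a hypothesis that the original
proof uses, and we show with a two-state Markov chain that it is false without
one. We prove it under a weak form of that hypothesis, which is automatic if
$B$ generates a semigroup. We prove Kraaij and Schauer's general version of the
criterion with no added hypothesis.
\end{abstract}

\section{Introduction}

Given a cone $\cF_+$ of test functions, two random variables are compared in
the associated \emph{integral stochastic order} by asking that
\[
\bE f(\eta)\le \bE f(\xi)\qquad\text{for all } f\in\cF_+ .
\]
A Markov process with semigroup $\{S(t)\}_{t\ge0}$ is \emph{stochastically
monotone} if $S(t)\cF_+\subseteq\cF_+$. Two copies of such a process that start
in order then stay in order. One would like to read this property off the
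generator $A$.

Kraaij and Schauer \cite{KS18} do so when $\cF_+$ is the closure of
$\{f\mid\Phi f\ge0\}$ for a linear operator $\Phi$, such as a gradient. Their
main result, \cite[Theorem 2.9]{KS18}, derives monotonicity from a relation
\[
\Phi A=B\Phi+C\Phi,
\]
in which $C$ and the resolvents $R(\lambda,B)=(\one-\lambda B)^{-1}$ are
positive. We prove this criterion with two elementary minimum principles.
\begin{enumerate}[(1)]
\item If $P$ is a positive operator, $v\ge Pv$ and $P^kv\to0$, then $v\ge0$.
This takes us from the generator to the resolvent.
\item If a real function $w$ on $[0,\infty)$ tends to $+\infty$ and
$w\ge\lambda w'$ for some $\lambda>0$, then $w\ge0$. Together with one explicit
barrier, this takes us from the resolvent to the semigroup.
\end{enumerate}

The statement needs one correction: \emph{read literally,
\cite[Theorem 2.9]{KS18} is false}. Its proof sums the powers of
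$\lambda CR(\lambda,B)$, and its hypotheses do not make this series converge.
We add only the requirement that the terms of the series tend to zero. Our
theorem therefore contains every case in which the original proof works. The
general version \cite[Theorem 6.1]{KS18} is correct as printed, and we prove it
in full.

\bigskip

We briefly describe the earlier work on which we draw.

Stochastic monotonicity of Markov chains goes back to \cite{Dal68}, and
generator conditions on partially ordered spaces to \cite{Mas87}. For
diffusions, a splitting of $\operatorname{grad}A$ of the above kind appears in
\cite{HP91}. The plan of working with the resolvent first and the identity
\eqref{eq:identity} are taken from \cite{KS18}, where the algebra is credited
to \cite[Theorem 3.1]{Are87}. The role of the spectral radius of
$\lambda CR(\lambda,B)$ in positive perturbation theory is well known, see
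\cite[Theorem 1.1]{Voi89}. Principle (1) is the usual minimum principle of
discrete potential theory.

On Banach spaces it is classical that a closed convex set preserved by the
resolvents is preserved by the semigroup. This follows from the Post--Widder
formula \cite[Corollary III.5.5]{EN00}; see also \cite[Remark 3.10]{SVW18}. Our
barrier adapts Korovkin's device of bounding a function by a combination of
three test functions \cite{Kor53,Alt10}. Exponential test functions on the
half-line were used in \cite{BV70}.

\bigskip

The only earlier proof of the criterion that we know of is the original one. It
constructs an inverse operator by a Neumann series, extends resolvent
invariance to the closed cone through a density lemma, and concludes by Yosida
approximation. The last step relies on the Hille--Yosida theorem for locally
convex spaces of \cite[Theorem 6.4]{Kra16}, which is built on vector-valued
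Laplace integrals, countable convex combinations of seminorms and Chernoff
bounds. The proof below contains no series, no integral and no approximation
theorem for semigroups. As a result it does not need the sequential
completeness, the countable convexity or the lattice structure assumed in
\cite{KS18}.

\bigskip

Section \ref{sec:main} states the results, Section \ref{sec:example} gives the
counterexample, and Section \ref{sec:proofs} contains the proofs. The last two
sections are independent of each other.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Vector spaces are real and operators are linear. The domain of an operator $T$
is $\cD(T)$, and products have their natural domains. We say that the resolvent
$R(\lambda,T)=(\one-\lambda T)^{-1}$ \emph{exists} if this inverse is
everywhere defined and continuous.

We call a norm on a locally convex space \emph{compatible} if it has the same
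bounded sets as the topology. Continuous operators and functionals then have
finite norm, and norm convergence implies convergence. Limits, closures and
continuity refer to the locally convex topology unless the norm is mentioned.
The example to keep in mind is the space of bounded continuous functions on a
Polish space, with the strict topology and the supremum norm.

A semigroup $\{S(t)\}_{t\ge0}$ with $S(0)=\one$ is \emph{SCLE} if its orbits
$t\mapsto S(t)f$ are continuous and each family $\{S(t)\}_{t\le t_0}$ is
equi-continuous. Its generator is $Af=\lim_{t\downarrow0}t^{-1}(S(t)f-f)$,
defined where the limit exists.

We need two facts about such a semigroup on a space with a compatible norm. Fix
a continuous linear functional $\ell$ and consider the continuous functions
\[
\varphi_f(s):=\ell(S(s)f),\qquad s\ge0 .
\]
By equi-continuity the set $\{S(s)f\mid s\le1,\ \|f\|\le1\}$ is bounded, so it
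lies in a ball of some radius $M\ge1$. Hence $\|S(s)\|\le M^{1+s}$, and with
$\omega:=\log M\ge0$,
\begin{equation}\label{eq:growth}
|\varphi_f(s)|\le M\|\ell\|\,\|f\|\,\e^{\omega s}.
\end{equation}
Throughout, a prime denotes the \emph{right} derivative. Applying the
continuous functional $\ell\circ S(s)$ to the limit that defines $Af$ gives
$\varphi_f'=\varphi_{Af}$ for $f\in\cD(A)$. Thus
\begin{equation}\label{eq:ode}
\varphi_f-\lambda\varphi_f'=\varphi_g\qquad\text{if } f=R(\lambda,A)g .
\end{equation}

\subsection{Stochastic monotonicity}

\begin{assumption}\label{ass}
$E$ and $F$ are locally convex spaces with compatible norms, and:
\begin{enumerate}[(i)]
\item $F$ is ordered by a closed convex cone $F_+$.
\item $A$ generates an SCLE semigroup $\{S(t)\}_{t\ge0}$ on $E$, and
$R(\lambda,A)$ exists for $\lambda>0$.
\item $\Phi$ is an operator from $\cD(\Phi)\subseteq E$ to $F$. We put
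$\cF_{+,0}:=\{f\in\cD(\Phi)\mid\Phi f\ge0\}$ and $\cF_+:=\overline{\cF_{+,0}}$.
\item $B$ is an operator in $F$, and $R(\lambda,B)$ exists and is positive for
$\lambda>0$.
\end{enumerate}
\end{assumption}

\begin{remark}
This is implied by \cite[Assumption 2.8]{KS18}. Compatibility of the norms is
part of ``Condition C'' there, so only (i) needs comment. In \cite{KS18}, $F$
is \emph{locally convex-solid}: it is a vector lattice with a base of convex
neighbourhoods $V$ of $0$ such that $|u|\le|v|$ and $v\in V$ imply $u\in V$. It
is Hausdorff, since the closure of $\{0\}$ is a norm bounded subspace. So $F_+$
is closed, as the zero set of the map $v\mapsto v\wedge0$, which is continuous
because $|u\wedge0-v\wedge0|\le|u-v|$.
\end{remark}

For an operator $C$ in $F$ we write
\[
P_\lambda:=\lambda\,C\,R(\lambda,B).
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let $C\colon F\to F$ be positive and let
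$\cD\subseteq\cD(\Phi A)\cap\cD(B\Phi)\cap\cD(C\Phi)$ be a set such that
\begin{enumerate}[(a)]
\item $\Phi Af=B\Phi f+C\Phi f$ for $f\in\cD$,
\item $\cD\cap\cF_{+,0}$ is dense in $\cF_{+,0}$,
\item $R(\lambda,A)\cD\subseteq\cD$ for all small $\lambda>0$,
\item $\lim_{k\to\infty}P_\lambda^kv=0$ for all $v\in F$, for all small
$\lambda>0$.
\end{enumerate}
Then $S(t)\cF_+\subseteq\cF_+$ for all $t\ge0$.
\end{theorem}

\begin{remark}
Conditions (a)--(c) are those of \cite[Theorem 2.9]{KS18}, where $C$ is also
continuous. Condition (d) is not stated there, but it is used. The proof of
\cite[Lemma 6.3]{KS18} needs $\sum_kP_\lambda^kv$ to converge for all small
$\lambda$, which implies (d). It obtains convergence for
$\lambda<\lambda_0:=\|C\|^{-1}\|R(\lambda,B)\|^{-1}$. However, this $\lambda_0$
depends on $\lambda$, and the inequality may have no solution. Section
\ref{sec:example} shows that (d) cannot be dropped.
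\end{remark}

In practice (d) rarely needs checking.

\begin{proposition}\label{prop:automatic}
Under Assumption \ref{ass}, let $C\colon F\to F$ be positive and continuous.
Then (d) holds in each of the following cases.
\begin{enumerate}[(i)]
\item $B$ generates an SCLE semigroup.
\item $F$ is locally convex-solid and $\mu\|C\|\,\|R(\mu,B)\|<1$ for a single
$\mu>0$.
\end{enumerate}
\end{proposition}

In the applications to diffusions and particle systems in
\cite[Sections 3--5]{KS18}, the operator $B$ is taken to be a generator, so (d)
imposes no restriction there.

Our last result is the general version \cite[Theorem 6.1]{KS18}, in which $C$
need be neither positive nor everywhere defined.

\begin{theorem}\label{thm:general}
Under Assumption \ref{ass}, let $C$ be an operator in $F$ and let
$\cD\subseteq\cD(\Phi A)\cap\cD(B\Phi)\cap\cD(C\Phi)$ be a set on which
$\Phi A=B\Phi+C\Phi$. Let $\lambda_0>0$ and suppose that for
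$0<\lambda<\lambda_0$
\begin{enumerate}[(a)]
\item $\cF_\lambda:=((\one-\lambda A)\cD)\cap\cF_{+,0}$ is dense in
$\cF_{+,0}$,
\item $\one-P_\lambda$ has a positive inverse $U_\lambda$ defined on all of
$F$.
\end{enumerate}
Then $\cF_+$ is preserved by $R(\lambda,A)$ for $0<\lambda<\lambda_0$ and by
$S(t)$ for $t\ge0$.
\end{theorem}

\section{A counterexample from an explosive birth process}\label{sec:example}

Explosion of a Markov chain is reflected in bounded eigenfunctions of its rate
matrix, cf.~\cite{Reu57}. We use two such eigenfunctions to define $\Phi$, and
choose a norm in which every second jump becomes a bounded perturbation.

\begin{proposition}\label{prop:example}
There are a Markov semigroup on $E=\bR^{\{0,1\}}$, a Banach lattice $F$ and
operators $\Phi,B,C$, with $C$ positive and continuous, such that Assumption
\ref{ass} and conditions (a)--(c) of Theorem \ref{thm:main} hold, but
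$S(t)\cF_+\not\subseteq\cF_+$ for every $t>0$. Moreover,
$\lambda\|C\|\,\|R(\lambda,B)\|\le1$ for $0<\lambda\le1$.
\end{proposition}

Banach spaces satisfy Condition C of \cite{KS18} and Banach lattices are
locally convex-solid. The example thus meets all the printed hypotheses of
\cite[Theorem 2.9]{KS18}. It also shows that the inequality in Proposition
\ref{prop:automatic}(ii) must be strict.

\begin{proof}
For $n\ge1$ put $q_n=(n+1)^2$, and for a real sequence $u$ put
$(Qu)_n=q_n(u_{n+1}-u_n)$. Let $F$ consist of the sequences with
\[
\|u\|:=\max\Big\{\sup_{n\text{ odd}}|u_n|,\
\sup_{n\text{ even}}\frac{|u_n|}{q_n}\Big\}<\infty,
\]
ordered coordinatewise. This is a weighted copy of $\ell^\infty$. Set
$(Cu)_n=q_nu_{n+1}$ for even $n$ and $(Cu)_n=0$ for odd $n$. Then $C$ is
positive and $\|C\|=1$. Let $B=Q-C$ on $\cD(B)=\{u\in F\mid Qu\in F\}$.

For $v\in F$ and $\lambda>0$, the only sequence that solves
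$u-\lambda(Q-C)u=v$ is
\[
u_n=\frac{v_n}{1+\lambda q_n}\quad(n\text{ even}),\qquad
u_n=\frac{v_n+\lambda q_nu_{n+1}}{1+\lambda q_n}\quad(n\text{ odd}).
\]
If $\|v\|\le1$, then $|u_n|\le1/\lambda$ for even $n$, and so
$|u_n|\le\max\{1,1/\lambda\}$ for odd $n$. Hence $u\in F$ and
$Qu=Cu+(u-v)/\lambda\in F$. Thus $R(\lambda,B)$ exists, is positive, and has
norm at most $\max\{1,1/\lambda\}$.

Now take the chain on $\{0,1\}$ that jumps from $1$ to $0$ at rate one and then
stays there, so that $Af(0)=0$ and $Af(1)=f(0)-f(1)$. The sequences $y_n=1$ and
$z_n=1+1/n$ satisfy $Qy=0$ and $Qz=-z$, and so lie in $\cD(B)$. Define
\[
\Phi f:=f(0)\,y+(f(1)-f(0))\,z .
\]
Then $\Phi Af=(f(0)-f(1))z=Q\Phi f=(B+C)\Phi f$, so (a)--(c) hold with $\cD=E$.

Since $(\Phi f)_n\to f(1)$, the cone $\cF_+$ lies in the closed half-plane
$\{f(1)\ge0\}$. The function with $g(0)=-1$ and $g(1)=0$ has $(\Phi g)_n=1/n$,
so $g\in\cF_+$. But $S(t)g(1)=\e^{-t}-1<0$ for $t>0$.
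\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We begin with the minimum principle on the half-line.

\begin{lemma}\label{lem:min}
Let $w\colon[0,\infty)\to\bR$ be continuous and right differentiable, with
$w(s)\to+\infty$ as $s\to\infty$. If $w-\lambda w'\ge0$ for some $\lambda>0$,
then $w\ge0$.
\end{lemma}

\begin{proof}
The function attains its minimum at some $s\ge0$. There $w'(s)\ge0$, so
$w(s)\ge\lambda w'(s)\ge0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Under Assumption \ref{ass}, let $g\in\cF_+$ be such that
$R(\lambda,A)^kg\in\cF_+$ for all $k\ge1$ whenever $\lambda>0$ is small enough.
Then $S(t)g\in\cF_+$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Suppose that $S(t)g\notin\cF_+$ for some $t>0$. As $\cF_+$ is a closed convex
cone, the Hahn--Banach separation theorem \cite[Theorem 3.4]{Rud91} gives a
continuous linear functional $\ell$ with $\ell\ge0$ on $\cF_+$ and
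$\varphi_g(t)=\ell(S(t)g)=-2$.

We can fix $a>\omega$ so large that
\begin{equation}\label{eq:barrier}
\varphi_g(s)\le\e^{a(s-t)}+\e^{-a(s-t)}-3\qquad\text{for all }s\ge0 .
\end{equation}
Indeed, the right-hand side is at least $-1$, and there is $\delta>0$ with
$\varphi_g(s)\le-1$ for $|s-t|\le\delta$. By \eqref{eq:growth},
$\varphi_g(s)+3\le c\,\e^{\omega|s-t|}$ for some constant $c$. For
$|s-t|\ge\delta$ this is at most $\e^{a|s-t|}$ as soon as
$\e^{(a-\omega)\delta}\ge c$.

Let $\lambda=t/n$, with $n$ so large that the hypothesis applies and
$\lambda a<1$. Put $g_k=R(\lambda,A)^kg$ and
\[
w_k(s):=\frac{\e^{a(s-t)}}{(1-\lambda a)^k}
+\frac{\e^{-a(s-t)}}{(1+\lambda a)^k}-3-\varphi_{g_k}(s).
\]
We have $w_0\ge0$ by \eqref{eq:barrier}, $w_k-\lambda w_k'=w_{k-1}$ by
\eqref{eq:ode}, and $w_k(s)\to+\infty$ as $s\to\infty$ by \eqref{eq:growth}. By
Lemma \ref{lem:min} and induction, $w_k\ge0$ for all $k$. Since $g_n\in\cF_+$,
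the inequality $w_n(0)\ge0$ yields
\[
0\le\ell(g_n)\le\frac{\e^{-at}}{(1-at/n)^n}+\frac{\e^{at}}{(1+at/n)^n}-3 .
\]
The right-hand side tends to $-1$ as $n\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda$ be small enough for (c) and (d), and let $g\in\cD\cap\cF_{+,0}$.
Then $f:=R(\lambda,A)g$ lies in $\cD$. Put $v:=(\one-\lambda B)\Phi f$, so that
$\Phi f=R(\lambda,B)v$. By (a),
\begin{equation}\label{eq:identity}
v-P_\lambda v=\Phi f-\lambda B\Phi f-\lambda C\Phi f
=\Phi(f-\lambda Af)=\Phi g\ge0 .
\end{equation}
As $P_\lambda$ is positive, $v\ge P_\lambda v\ge P_\lambda^2v\ge\cdots$. This
sequence tends to $0$ and $F_+$ is closed, so $v\ge0$. Hence
$\Phi f=R(\lambda,B)v\ge0$.

Thus $R(\lambda,A)$ maps $\cD\cap\cF_{+,0}$ into itself. By Lemma
\ref{lem:transfer}, $S(t)$ maps this set into $\cF_+$. The set is dense in
$\cF_+$ by (b), and $S(t)$ is continuous, so $S(t)\cF_+\subseteq\cF_+$.
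\end{proof}

This completes the proof of the main theorem. The two supplementary results
follow from the same lemmas.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $0<\lambda<\lambda_0$ and $g\in\cF_\lambda$. Again $f=R(\lambda,A)g$ lies
in $\cD$, so \eqref{eq:identity} holds. As in \cite{KS18}, it gives
$\Phi f=R(\lambda,B)U_\lambda\Phi g\ge0$. The continuous operator
$R(\lambda,A)$ therefore maps a dense subset of $\cF_+$ into $\cF_+$, and so
preserves $\cF_+$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:automatic}]
(i) We use \eqref{eq:growth} and \eqref{eq:ode} for the semigroup generated by
$B$. Fix $a>\omega$. Given a continuous linear functional $\ell$ on $F$, choose
$c>M\|\ell\|$. For $\|v\|\le1$, $0<\lambda\le1/(2a)$ and $u=R(\lambda,B)v$, the
function $w(s)=2c\,\e^{as}-\varphi_u(s)$ tends to $+\infty$, and
\[
w(s)-\lambda w'(s)\ge c\,\e^{as}-\varphi_v(s)\ge0 .
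\]
Lemma \ref{lem:min} gives $w(0)\ge0$, that is, $\ell(u)\le2c$. So the set of
all such $u$ is weakly bounded. In a locally convex space weakly bounded sets
are bounded \cite[Theorem 3.18]{Rud91}. Hence $\|R(\lambda,B)\|$ stays bounded
as $\lambda\downarrow0$, and $\|P_\lambda\|<1$ for small $\lambda$.

(ii) For $0<\lambda\le\mu$ the resolvent identity reads
\[
\mu R(\mu,B)-\lambda R(\lambda,B)=(\mu-\lambda)R(\lambda,B)R(\mu,B)\ge0 .
\]
So $0\le P_\lambda\le P_\mu$ and $|P_\lambda^kv|\le P_\mu^k|v|$. The right-hand
side tends to $0$ because $\|P_\mu\|<1$. As $F$ is locally convex-solid,
$P_\lambda^kv\to0$.
\end{proof}

\end{document}
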